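\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[titletoc,title]{appendix}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Gauge orbits and reduced phase space of the parametrized scalar field in bounded spatial regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the constraint algorithm and determine all the gauge orbits of a parametrized scalar field in a bounded spatial region with Dirichlet, Neumann or Robin boundary conditions. The dimension and the bulk and boundary potentials are arbitrary, and the background need not be stationary. We obtain the infinite chain of boundary constraints on any spacelike embedding and prove that they are independent. Their values, zero or not, are conserved along every trajectory in the primary constraint submanifold, and the embedding is pinned on their support. There is no other obstruction to local evolution, and the evolution is path independent. For linear models we find the reduced phase space, including all the pinned sectors, and a complete set of Dirac observables.
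\end{abstract}

\section{Introduction}

A field theory on a fixed spacetime becomes diffeomorphism invariant when the embedding of the spatial slice is promoted to a dynamical variable. This construction goes back to Dirac \cite{Dirac} and is well understood for closed slices \cite{Kuchar,IK,HI,Torre}. In that case each gauge orbit consists of the Cauchy data that a single solution induces on the different embeddings, and the reduced phase space is the space of solutions.

Spatial boundaries change this picture. After the study of boundary observables by Andrade, Marolf and Deffayet \cite{AMD}, the Hamiltonian formulation of a four dimensional Klein-Gordon field with Dirichlet or Robin conditions was given by Barbero, Margalef-Bentabol and Villase\~nor \cite{BMV}. They computed the presymplectic form on the primary constraint submanifold and found that its kernel jumps: the lapse must vanish wherever a certain function on the boundary does not. They labelled sectors by the support of this function and observed that the Gotay-Nester-Hinds (GNH) algorithm \cite{GNH} would generate infinitely many further conditions. They did not give these conditions, and they left open to what extent the pointwise null vectors form vector fields and whether these can be integrated. The gauge orbits and the reduced phase space were therefore not determined.

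Several lines of work bear on these questions. Similar sectors appear in parametrized electromagnetism \cite{BMV2}, and both models are revisited in \cite{Thesis}. Infinite chains of boundary constraints are known for unparametrized fields on a fixed foliation \cite{SJS,BPV,BDMV}. They are the corner compatibility conditions of hyperbolic mixed problems \cite{Ikawa,RM}, whose theory is now available on general spacetimes with timelike boundary \cite{GM,CS,CDJ}. That theory produces smooth solutions from compatible data. In the parametrized model, however, generic points of the primary constraint submanifold are not compatible, and the lapse of a trajectory may vanish or change sign. Soloviev \cite{Soloviev} has recently shown that the algebra of smeared constraints, with surface terms included, closes in a finite region when the shifts are tangent to the boundary. This is an infinitesimal statement, which does not decide which deformations can be integrated. Finally, sectors labelled by fluxes or by boundary values have been studied in unparametrized gauge theories \cite{RS,Borsboom}.

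In this paper we solve the dynamics on the \emph{whole} primary constraint submanifold, in any dimension and with arbitrary self-interactions in the bulk and on the boundary. The main observation is that the values of all the boundary constraints are conserved even when they are not zero. We call this collection of values the defect. The slice is pinned on the support of the defect and can move freely everywhere else. This gives a necessary and sufficient condition for a null vector to be integrable and an exact description of every gauge orbit. For linear models, which include those of \cite{BMV}, it also gives the reduced phase space and a family of smooth observables that separates all the orbits. As far as we know these results are new. The only existence theorem that we take from the literature is the classical one for the linear wave equation.

Section \ref{sec_model} introduces the models. Section \ref{sec_slices} collects what we need about spacelike slices and formal solutions, and in section \ref{sec_arena} we compute the presymplectic form and its kernel. Section \ref{sec_ham} contains the constraint chain, the gauge orbits, the reduced phase space and the boundary observables. Section \ref{sec_conclusions} discusses the results and their limits. An appendix proves the existence and uniqueness statements used in the text.

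\section{The self-interacting scalar field in bounded spatial domains}\label{sec_model}

Let $\Sigma$ be a compact, connected, orientable manifold of dimension $d\geq1$ with non-empty smooth boundary, and let $I$ be an open interval. On $M=I\times\Sigma$ we take a metric $g$ of signature $(-,+,\ldots,+)$ such that the level sets of $t\in I$ are spacelike and $T:=\partial_t$ is timelike and future pointing. The spacetimes of \cite{BMV} take this form once a reference foliation is fixed and the initial and final slices are removed. We call $\partial_\Sigma M=I\times\partial\Sigma$ the \emph{wall} and denote its outer unit normal by $\nu$.

The unparametrized action is
\begin{equation}\label{action}
S(\varphi)=-\int_M\Big(\tfrac12 g^{-1}(\dd\varphi,\dd\varphi)+U(\varphi)\Big)\vol_g-\int_{\partial_\Sigma M}W(\varphi)\,\vol_{g_\partial}\,,
\end{equation}
where $U\in C^\infty(M\times\mathbb{R})$ and $W\in C^\infty(\partial_\Sigma M\times\mathbb{R})$ are arbitrary. We omit their dependence on the point and use primes for derivatives with respect to the field. The field equation is
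\begin{equation}
\cE\varphi:=\Box_g\varphi-U'(\varphi)=0\,,
\end{equation}
and the boundary condition is $\cB_J\varphi=0$ with $J\in\{D,R\}$:
\begin{enumerate}
\item In the Dirichlet case $\cB_D\varphi:=\varphi|\partial_\Sigma M$. The condition restricts the configuration space, and we set $W=0$.
\item In the Robin case $\cB_R\varphi:=\nu\varphi+W'(\varphi)$. The condition follows from varying \eqref{action}, and $W=0$ is the Neumann case.
\end{enumerate}
We call the model \emph{linear} if $U'$ and $W'$ are linear in $\varphi$. The case treated in \cite{BMV} is $d=3$, $U=m^2\varphi^2/2$ and $W=B^2\varphi^2/2$.

The parametrized action is obtained by pulling back $g$, $U$ and $W$ with a dynamical diffeomorphism, regarded as a curve of spacelike embeddings of $\Sigma$. All fields are smooth up to the boundary. Smoothness on spaces of fields is meant in the sense of the convenient calculus \cite{KM}, so a curve of fields is smooth when it is jointly smooth in the parameter and the point. A function is \emph{flat} on a set if it vanishes there together with all its derivatives.

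\section{Some remarks on slices and formal solutions}\label{sec_slices}

\subsection*{Embeddings}

Among the spacelike embeddings $X:\Sigma\to M$ that take $\partial\Sigma$ to the wall, let $\Emb$ be the connected component containing the reference slices. As $T$ is transverse to $X(\Sigma)$, the projection of $X$ onto $\Sigma$ is a covering map, which has one sheet for $X\in\Emb$. Hence
\begin{equation}
X=X_u\circ\phi\,,\qquad X_u(x):=(u(x),x)\,,
\end{equation}
where $\phi$ is a diffeomorphism of $\Sigma$ isotopic to the identity and $u$ belongs to the open set $\cG\subset C^\infty(\Sigma)$ of functions with spacelike graph. We call $X(\Sigma)$ a \emph{slice} and $X(\partial\Sigma)$ its \emph{corner}.

Let $\gamma=X^*g$, and let $\vol_\gamma$ and $\vol_\partial$ be the induced volumes on $\Sigma$ and $\partial\Sigma$. Let $n$ be the future unit normal to the slice and $\theta$ the future unit normal to the corner within the wall. A vector $V\in T_X\Emb$ is a vector field along $X$ that is tangent to the wall on $\partial\Sigma$. We decompose it in two ways,
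\begin{equation}
V=Nn+TX.\beta=\lambda T+TX.\zeta\,.
\end{equation}
The field $\zeta$ is tangent to $\partial\Sigma$, and $\lambda$ is a positive multiple of the lapse $N$. On $\partial\Sigma$ we also define $N^\partial:=-g(V,\theta)=a\lambda$, where $a:=-g(T,\theta)>0$.

If $X_s$ is a curve with velocity $V$ and $\cJ$ is a vector field on $M$, we can apply the divergence theorem between a fixed earlier slice and $X_s(\Sigma)$ and differentiate. We get
\begin{equation}\label{flux}
\frac{\dd}{\dd s}\int_\Sigma g(\cJ,n)\,\vol_\gamma=-\int_\Sigma N\,\mathrm{div}\cJ\,\vol_\gamma+\int_{\partial\Sigma}N^\partial g(\cJ,\nu)\,\vol_\partial\,.
\end{equation}

\subsection*{Interpolation of slices}

The set $\cG$ need not be convex because the light cones depend on $t$. We can nevertheless interpolate by using temporal functions with a prescribed level set, an idea taken from \cite{BS}. A function $\tau$ is temporal if $\dd\tau$ is timelike and $T\tau>0$, which is a convex condition.

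For $u\in\cG$ the function $\sigma=t-u$ is temporal on a compact set $|\sigma|\leq2\epsilon$. Take an odd function $\chi$ whose derivative is positive on $(-2\epsilon,2\epsilon)$ and zero elsewhere, and a function $\chi_1$ that is $0$ near the origin and $1$ outside $(-\epsilon,\epsilon)$. For small $\epsilon'>0$ the function
\[
\tau_u:=\chi(\sigma)+\epsilon'\chi_1(\sigma)\,t
\]
is temporal on $M$. This follows from compactness on $|\sigma|\leq\epsilon$ and from convexity elsewhere. Its zero set is the graph of $u$. Given $u_0,u_1\in\cG$, the zero set of the temporal function $(1-s)\tau_{u_0}+s\tau_{u_1}$ is then the graph of some $u_s\in\cG$. This is a smooth path from $u_0$ to $u_1$, and
\begin{equation}\label{path}
\min(u_0,u_1)\leq u_s\leq\max(u_0,u_1)\,.
\end{equation}
In particular the path does not move where $u_0=u_1$.

The two bounds in \eqref{path} are uniform limits of elements of $\cG$, namely of
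\[
\tfrac12\Big(u_0+u_1\mp\sqrt{(u_0-u_1)^2+\epsilon^2}\Big)\,,\qquad\epsilon\to0\,.
\]
Indeed, the differentials of these functions are convex combinations of $\dd u_0$ and $\dd u_1$. Where $|u_0-u_1|$ is below a small threshold, both $\dd t-\dd u_0$ and $\dd t-\dd u_1$ are timelike on the new graph, and so is the combination. Elsewhere the convergence is $C^1$.

A \emph{slab} is an open set $\{u_-<t<u_+\}$ with $u_\pm\in\cG$ and $u_-<u_+$. Combining the last remark with small shifts of $u_\pm$ by constants, we obtain:
\begin{itemize}
\item[(S)] If two slabs contain a common slice, every compact subset of their union lies in a slab whose closure is contained in the union. The same holds for their intersection.
\end{itemize}

\subsection*{Formal solutions}

Let $\cP:=C^\infty(\Sigma)\times C^\infty(\Sigma)\times\Emb$, with points $z=(q,\pi,X)$. The Cauchy data of a function $\varphi$ on $X$ are
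\begin{equation}
\rho(\varphi,X):=\big(\varphi\circ X,\ \dd\varphi(n),\ X\big)\in\cP\,.
\end{equation}
In the coordinates $(\sigma=t-u(x),x)$ we have $T=\partial_\sigma$ and, near the slice, $\Box_g=g^{\sigma\sigma}(\partial_\sigma^2-L_1\partial_\sigma-L_2)$, where $L_i$ is a $\sigma$-dependent differential operator of order $i$ on $\Sigma$. The coefficients $q_j:=\partial_\sigma^j\varphi|_{\sigma=0}$ of any function thus satisfy
\begin{equation}\label{recursion}
q_{j+2}=\partial_\sigma^j\Big[L_1\partial_\sigma\varphi+L_2\varphi+\frac{U'(\varphi)+\cE\varphi}{g^{\sigma\sigma}}\Big]_{\sigma=0}\,.
\end{equation}
The right hand side involves only $q_0,\ldots,q_{j+1}$ and $\cE\varphi$, while $q_0$ and $q_1$ are equivalent to the Cauchy data.

Setting $\cE\varphi=0$ in \eqref{recursion} determines every $q_j$ in terms of $z$. By Borel's lemma there is a function $\varphi_z\in C^\infty(M)$ with Cauchy data $z$ such that $\cE\varphi_z$ is flat on the slice. We call it a \emph{formal solution}. Its infinite jet along the slice is unique, and no boundary condition enters its definition. For a differential operator $P$, possibly nonlinear, we put
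\begin{equation}
\langle P\rangle(z):=(P\varphi_z)\circ X\,.
\end{equation}
By \eqref{recursion} this is a smooth pointwise function of finitely many derivatives of $(q,\pi,X)$. If $P$ takes values on the wall, $\langle P\rangle$ is a function on $\partial\Sigma$.

Given a curve $X_s$ with $X_0=X$ and velocity $V$ at $s=0$, we define
\begin{equation}\label{ZV}
Z_V:=\frac{\dd}{\dd s}\Big|_{s=0}\rho(\varphi_z,X_s)\in T_z\cP\,.
\end{equation}
Every derivative of $\cE\varphi_z$ is $O(s^2)$ on $X_s(\Sigma)$. Equation \eqref{recursion}, applied on that slice, therefore gives $\langle P\rangle(\rho(\varphi_z,X_s))=(P\varphi_z)\circ X_s+O(s^2)$. Differentiating, we obtain the transport formula
\begin{equation}\label{transport}
Z_V\langle P\rangle=V^\alpha\langle\partial_\alpha P\rangle\,.
\end{equation}
The same argument applies to operators acting on two formal solutions over the same embedding. Hence \eqref{flux} also holds for currents built from formal solutions along curves with velocity $Z_V$, whatever the sign of the lapse.

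Diffeomorphisms of $\Sigma$ act on $\cP$ by composition. By \eqref{ZV} their generators are the vectors $Z_V$ with $\lambda=0$. Composing with $\phi_s^{-1}$, we can thus bring any curve with velocity $Z_V$ to the \emph{graph gauge}, in which $X_s=X_{u_s}$, $\lambda=\partial_su_s$ and $\zeta=0$.

\section{Dynamics: presymplectic structure}\label{sec_arena}

\subsection*{Primary constraint submanifold}

The Lagrangian of the parametrized theory, defined for $N>0$, is
\[
L=\int_\Sigma N\Big(\tfrac12\pi^2-\tfrac12|\dd q|_\gamma^2-U(q)\Big)\vol_\gamma-\int_{\partial\Sigma}N^\partial W(q)\,\vol_\partial\,,\qquad\pi=\frac{\dot q-\dd q(\beta)}{N}\,.
\]
The momentum conjugate to $q$ is $\pi\,\vol_\gamma$. The one conjugate to $X$ is fixed by the primary constraints
\begin{equation}\label{primary}
\mathbf{P}(V)=-\int_\Sigma\Big[N\Big(\tfrac12\pi^2+\tfrac12|\dd q|_\gamma^2+U\Big)+\pi\,\dd q(\beta)\Big]\vol_\gamma-\int_{\partial\Sigma}N^\partial W\,\vol_\partial\,.
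\end{equation}
As in \cite{BMV}, we work on the submanifold that they define,\footnote{In the Dirichlet case the image of the fibre derivative also satisfies the constraint $C_1=0$ defined below, because $\dot q$ vanishes on $\partial\Sigma$ and $N>0$. That subset is a union of the sectors of section \ref{sec_ham}, so our results cover it too.} which we identify with
\[
\cM^R=\cP\,,\qquad\cM^D=\{z\in\cP\,:\,q|\partial\Sigma=0\}\,.
\]
We drop the label $J$ when a statement holds in both cases. On a vector $Y=(Y_q,Y_\pi,V)$ the canonical one-form is $\Theta(Y)=\int_\Sigma\pi Y_q\,\vol_\gamma+\mathbf{P}(V)$, and the presymplectic form is $\omega=-\dd\Theta$.

The Hamiltonian is zero because $L$ is homogeneous of degree one in the velocities. A \emph{trajectory} is therefore a smooth curve in $\cM$ whose velocity lies in $\ker\omega$. The \emph{gauge orbit} of $z$ is the set of points that can be joined to $z$ by trajectories.

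\subsection*{Presymplectic form}

We define the following functions on $\partial\Sigma$, which will turn out to be the boundary constraints:
\begin{equation}\label{chain}
C^D_k:=\langle T^k\cB_D\rangle\,,\qquad C^R_k:=\langle T^k\cB_R\rangle\,,\qquad k=0,1,2,\ldots
\end{equation}
Every vector tangent to $\cP$ can be written uniquely as $Y=Z_V+\hat Y$ with $\hat Y=(\hat q,\hat\pi,0)$.

To find $\omega$ we pull $\Theta$ back with $\rho$ and use the first variation of the action, as in the covariant phase space method \cite{LW}. Let $\mathcal{R}_X$ be the region between a fixed earlier slice $t=t_0$ and $X(\Sigma)$, and let $S(\varphi,X)$ be the action \eqref{action} restricted to it. A variation $(\psi,V)$ of $(\varphi,X)$ gives $Y_q=\psi\circ X+N\pi+\dd q(\beta)$. Equation \eqref{primary} then yields
\[
\rho^*\Theta(\psi,V)=\int_\Sigma\pi\,(\psi\circ X)\,\vol_\gamma+\partial_XS\cdot V\,.
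\]
Integrating by parts in $\partial_\varphi S\cdot\psi$ we find $\rho^*\Theta=\dd S+\alpha$, where
\[
\alpha(\psi,V)=\int_{t=t_0}\psi\,\dd\varphi(n)-\int_{\mathcal{R}_X}\psi\,\cE\varphi+\int_{\mathcal{R}_X\cap\partial_\Sigma M}\psi\,\cB_R\varphi
\]
and the metric volumes are understood. As $\alpha$ does not involve $V$, the form $\dd\alpha$ vanishes on two variations of $X$. At $\varphi=\varphi_z$ its mixed component is
\[
\dd\alpha\big((0,V),(\psi,0)\big)=\int_{\partial\Sigma}N^\partial C_0^R\,(\psi\circ X)\,\vol_\partial\,,
\]
because $\cE\varphi_z$ vanishes on the slice. The component at fixed $X$ can be read directly from $\Theta$. Altogether,
\begin{equation}\label{omega}
\omega(Y_1,Y_2)=\int_\Sigma(\hat q_1\hat\pi_2-\hat q_2\hat\pi_1)\,\vol_\gamma+\int_{\partial\Sigma}C_0^R\,\big(N_2^\partial\hat q_1-N_1^\partial\hat q_2\big)\vol_\partial\,.
\end{equation}

\subsection*{Null vectors}

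Testing \eqref{omega} with vectors $\hat Y_2$ supported in the interior shows that every null vector has the form $Z_V$. In the Robin case $\hat q_2$ is free on $\partial\Sigma$, so $Z_V$ is null if and only if $\lambda C_0^R=0$. In the Dirichlet case a vector is tangent to $\cM^D$ when $\hat q=-\lambda C_1^D$ on $\partial\Sigma$. The boundary integral in \eqref{omega} then vanishes identically, and the null vectors are those $Z_V$ that are tangent to $\cM^D$. Setting $\kappa=0$ for Robin and $\kappa=1$ for Dirichlet conditions, we have
\begin{equation}\label{kernel}
\ker\omega_z=\{Z_V\,:\,\lambda\,C_\kappa(z)=0\ \text{on}\ \partial\Sigma\}\,.
\end{equation}
Only $\lambda$ is restricted, and $\zeta$ remains free. Equations \eqref{omega} and \eqref{kernel} extend the formulas of \cite{BMV} to our models and are the starting point for what follows.

\section{Hamiltonian dynamics}\label{sec_ham}

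\subsection{The chain of boundary constraints}\label{sec_chain}

Applied to \eqref{chain}, the transport formula \eqref{transport} gives
\begin{equation}\label{ladder}
Z_VC_k=\lambda\,C_{k+1}+\dd C_k(\zeta)\,.
\end{equation}
Suppose that a submanifold of $\cM$ has, at each point, a tangent vector in $\ker\omega$ whose lapse vanishes nowhere on $\partial\Sigma$. Then $C_\kappa=0$ on it by \eqref{kernel}, and \eqref{ladder} gives $C_k=0$ for all $k$ by induction. The GNH algorithm for an advancing corner thus produces the sets
\[
\cM_j:=\{z\in\cM\,:\,C_k(z)=0\ \text{for}\ k<j\}\,,\qquad\cM_\infty:=\bigcap_{j\geq\kappa}\cM_j\,,
\]
starting from $\cM_\kappa=\cM$.

Each $C_k$ is given explicitly by the recursion \eqref{recursion}, and its leading part has a simple closed form. Let $r$ be minus the $\gamma$-distance to $\partial\Sigma$ and $\xi:=TX.\partial_r$. We define the rapidity $\eta$ of the wall relative to the slice by
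\[
\theta=\cosh\eta\ n+\sinh\eta\ \xi\,,\qquad\nu=\sinh\eta\ n+\cosh\eta\ \xi\,.
\]
We call $q|\partial\Sigma$ the boundary data of level $0$, and $(\partial_r^lq,\partial_r^{l-1}\pi)|\partial\Sigma$ the boundary data of level $l\geq1$.

The operator $T^k\cB_J$ has order $l=k+1-\kappa$. Let us work at the corner, modulo terms with fewer than $l$ derivatives transverse to it. Then vector fields commute, $T$ equals $a\theta$, and the field equation reduces to $n^2=\xi^2$. We may therefore write $n=e\,\xi$ with a symbol $e$ such that $e^2=1$. This gives $\nu=\xi\exp(\eta e)$ and $\theta=e\,\xi\exp(\eta e)$, so that
\[
\theta^k\nu^{l-k}=e^k\xi^l\big(\cosh l\eta+e\sinh l\eta\big)\,.
\]
The same reduction shows, by induction on $l$, that the neglected terms involve only data of lower level. For $l\geq1$ we conclude that
\begin{equation}\label{normalform}
C_k=\begin{cases}
a^k\big[\cosh(l\eta)\,\partial_r^lq+\sinh(l\eta)\,\partial_r^{l-1}\pi\big]+\cdots\,,&k\ \text{even},\\[1mm]
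a^k\big[\sinh(l\eta)\,\partial_r^lq+\cosh(l\eta)\,\partial_r^{l-1}\pi\big]+\cdots\,,&k\ \text{odd}.
\end{cases}
\end{equation}
The dots depend only on $X$, the data of level less than $l$ and their derivatives along $\partial\Sigma$.

As an illustration, take a Klein-Gordon field in Minkowski spacetime, near a static plane wall and on a flat slice with constant rapidity. There $T=\theta$ and the full expression is
\[
C_k^D=\sum_{j=0}^k\binom{k}{j}\cosh^j\!\eta\,\sinh^{k-j}\!\eta\ \partial_r^{k-j}\varphi_j\,,
\]
with $\varphi_{2i}=(\Delta-m^2)^iq$ and $\varphi_{2i+1}=(\Delta-m^2)^i\pi$. For $\eta=0$ this is the familiar chain of the unparametrized theory \cite{BPV}.

At level $l$ the two functions $C_l^D$ and $C^R_{l-1}$ have indices of opposite parity. By \eqref{normalform} they depend on the data of that level through a matrix with determinant $\pm a^{2l-1}\neq0$. We can then solve level by level, with the following consequence:
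\begin{itemize}
\item[(B)] For each $X$, the map from the boundary data of level at most $l$ to $(C^D_0,\ldots,C^D_l,C^R_0,\ldots,C^R_{l-1})$ is a diffeomorphism, which depends smoothly on $X$ together with its inverse. By Borel's lemma, the two infinite sequences $(C_k^D)$ and $(C_k^R)$ take arbitrary and independent values as $(q,\pi)$ varies.
\end{itemize}
Finitely many levels of boundary data split off as a factor of $C^\infty(\Sigma)^2$, so (B) also shows that each $\cM_j$ with finite $j$ is a submanifold.

Consider now a continuous field of null vectors on an open subset of such an $\cM_j$ and tangent to it. By \eqref{kernel} or \eqref{ladder} it satisfies $\lambda C_j=0$. Let $l=j+1-\kappa$. Add $\epsilon r^l$ to $q$ if $j$ is even, or $\epsilon r^{l-1}$ to $\pi$ if $j$ is odd, with a cutoff away from the boundary. By \eqref{normalform} the point stays in $\cM_j$, and $C_j$ changes by $\epsilon$ times a positive function. For each $y\in\partial\Sigma$ we then have $C_j(y)\neq0$, and hence $\lambda(y)=0$, for all small $\epsilon\neq0$. By continuity $\lambda(y)=0$ also at $\epsilon=0$. We have shown:

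\begin{result}\label{res_chain}
The GNH chain consists of the constraints \eqref{chain}, which are independent on every embedding. It cannot be truncated: for finite $j$, every continuous Hamiltonian vector field tangent to an open subset of $\cM_j$ has zero lapse on all of $\partial\Sigma$. This applies in particular to the primary constraint submanifold.
\end{result}

\subsection{Conservation of the defect}

We now drop the requirement that the corner advances and consider an arbitrary trajectory in $\cM$. For a point $z$ with $X=X_u\circ\phi$ we put
\[
c_k:=C_k(z)\circ\phi^{-1}\,,\qquad K:=\overline{\textstyle\bigcup_k\{y\in\partial\Sigma\,:\,c_k(y)\neq0\}}\,.
\]
The \emph{defect} of $z$ is
\begin{equation}
\delta(z):=\big((c_k)_{k\geq0},\ u|K\big)\,,
\end{equation}
and its \emph{pinned set} is the subset $X_u(K)$ of the wall. In invariant terms, the pinned set is the closure of the set of corner points where $\cB\varphi_z$ is not flat, and the defect is the infinite jet of $\cB\varphi_z$ on it.

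We denote by $\cM[\delta]$ the set of points with defect $\delta$, and call it a \emph{sector}. We denote by $\Emb[\delta]$ the set of embeddings whose corner contains the pinned set. It is a manifold, because it fixes $u$ to lie in a closed affine subspace, and it is connected by \eqref{path}. For the zero defect these sets are $\cM_\infty$ and $\Emb$.

Reparametrizations do not change the defect, so we may put the trajectory in the graph gauge. Equations \eqref{kernel} and \eqref{ladder} then become
\begin{equation}\label{system}
\lambda\,c_\kappa=0\,,\qquad\partial_sc_k=\lambda\,c_{k+1}\,,\qquad\partial_su=\lambda\,,
\end{equation}
for functions of $(s,y)$ with $y\in\partial\Sigma$. On the \emph{open} set where $\lambda\neq0$ we have $c_\kappa=0$. If $c_k$ vanishes on this set, so does $\partial_sc_k$, and hence so does $c_{k+1}$. As $c_0=0$ in the Dirichlet case, it follows that
\begin{equation}
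\lambda\,c_k=0\quad\text{everywhere, for all }k\,.
\end{equation}
Substituting back into \eqref{system} gives $\partial_sc_k=0$ for all $k$, so $K$ does not depend on $s$. Moreover $\partial_su=0$ wherever some $c_k$ is non-zero, and by continuity on all of $K$. The defect is therefore conserved, and the embedding stays in $\Emb[\delta]$.

\subsection{Gauge orbits}\label{sec_orbits}

To prove a converse we must evolve data that are not compatible with the boundary condition. We do so by making them compatible with an inhomogeneous condition whose source is invisible to the allowed embeddings.

Fix a defect $\delta=\delta(z)$. Take a cutoff $\chi$ equal to $1$ near the origin, and numbers $\epsilon_k$ decreasing fast enough for the Borel series
\begin{equation}\label{source}
f(t,y):=\sum_{k=0}^\infty\chi\Big(\frac{t-u(y)}{\epsilon_k}\Big)\frac{(t-u(y))^k}{k!}\,c_k(y)
\end{equation}
to converge in $C^\infty(\partial_\Sigma M)$. The essential property of $f$ is that it vanishes for all $t$ when $y\notin K$. Thus $(T^kf)\circ X_{u'}=c_k$ for every $u'$ that agrees with $u$ on $K$. For $z'\in\cP$ with embedding $X'\in\Emb[\delta]$ it follows that
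\begin{equation}\label{sector}
z'\in\cM[\delta]\quad\Longleftrightarrow\quad C_k(z')=(T^kf)\circ X'\ \text{ for all }k\,.
\end{equation}
By a \emph{$\delta$-solution} we mean a smooth solution of $\cE\varphi=0$, $\cB\varphi=f$ on an open subset of $M$. We use two facts proved in the appendix:
\begin{itemize}
\item[(U)] Let $z_s$ and $z_s'$ be smooth curves in $\cP$ over the same curve $X_s$, both with velocity $Z_V$, $V=\partial_sX_s$, and such that $\lambda\,(C_\kappa(z_s)-C_\kappa(z'_s))=0$. If they agree for one value of $s$, they agree for all of them.
\item[(E)] Every point of $\cM[\delta]$ gives the Cauchy data of a $\delta$-solution on some slab around its slice. For linear models the solution exists on all of $M$, and smooth curves of data give smooth curves of solutions.
\end{itemize}

First, two $\delta$-solutions on slabs $O$ and $O'$ that have the same data on a common slice agree on $O\cap O'$. Indeed, by (S) any point of $O\cap O'$ lies, together with the common slice, in a slab $\{u_-<t<u_+\}$ with closure in $O\cap O'$. The paths \eqref{path} from the common slice to $u_\pm$ sweep out this slab. Along them the Cauchy data of the two solutions have velocity $Z_V$ and the same $C_\kappa$, so they coincide by (U).

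We can therefore patch solutions, as in the construction of maximal developments \cite{CBG}. Let $M_z$ be the union of all the slabs that contain $X(\Sigma)$ and carry a $\delta$-solution with data $z$. These solutions define a single $\delta$-solution $\Phi_z$ on $M_z$. By repeated use of (S), every compact subset of $M_z$ lies in one of those slabs.

Next, call two points of $\cM[\delta]$ related if they are Cauchy data of one $\delta$-solution on one slab. This relation is symmetric, and it is reflexive by (E). It is also transitive: two solutions that share their data on a slice patch on the union of their slabs, and by (S) this union contains a slab around the other two slices. The equivalence class of $z$ is
\begin{equation}\label{orbit}
\mathcal{O}_z:=\big\{\rho(\Phi_z,X')\,:\,X'\in\Emb[\delta],\ X'(\Sigma)\subset M_z\big\}\,.
\end{equation}

Now let $z_s$ be a trajectory through $z$. We know that it stays in $\cM[\delta]$. Given $s_0$, take a $\delta$-solution $\varphi$ with data $z_{s_0}$. For $s$ near $s_0$ the curves $z_s$ and $\rho(\varphi,X_s)$ have the same $C_\kappa$ by \eqref{sector}, so they coincide by (U). The class of $z_s$ is thus locally constant, and the trajectory stays in $\mathcal{O}_z$.

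Conversely, let $X_s$ be a curve in $\Emb[\delta]$ whose slices lie in $M_z$. The curve $\rho(\Phi_z,X_s)$ lies in $\cM[\delta]$ by \eqref{sector} and has velocity $Z_V$. In the graph gauge $\lambda$ vanishes on $K$ and $c_\kappa$ vanishes off $K$, so it is a trajectory by \eqref{kernel}. Every $X'$ in \eqref{orbit} can be reached from $X$ in this way, by combining the path \eqref{path} with an isotopy of $\Sigma$. Since $M_z$ is open, every $V$ whose lapse vanishes on the pinned set is the initial velocity of such a curve. Taking (B) into account, we have proved the main result of the paper.

\begin{result}\label{res_orbits}
For arbitrary $U$ and $W$ and either boundary condition, let $z=(q,\pi,X)$ be any point of the primary constraint submanifold, with defect $\delta$.
\begin{enumerate}
\item The defect is constant on the gauge orbit of $z$, and this orbit is the set \eqref{orbit}.
\item A curve of embeddings starting at $X$ lifts to a trajectory through $z$ if and only if it stays in $\Emb[\delta]$ and its slices stay in $M_z$. The lift is unique, and its endpoint depends only on the final embedding.
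\item A null vector $Z_V$ at $z$ is the velocity of a trajectory if and only if its lapse vanishes on the pinned set.
\item Every sequence $(c_k)_{k\geq\kappa}$ occurs on every embedding. The possible pinned sets are exactly the closures of the open subsets of the corner.
\end{enumerate}
\end{result}

The set $M_z$ may depend on the choices made in \eqref{source}, but the set \eqref{orbit} does not, because it is the gauge orbit.

The kernel of $\omega$ contains non-integrable directions exactly where $K$ is larger than the support of $c_\kappa$. For example, take a massless Dirichlet field on the flat strip $\mathbb{R}\times[0,1]$, with $q=x^2(1-x)^2$ and $\pi=0$ at $t=0$. Here $C_1=0$, so every $Z_V$ is null. However, $C_2=2$ at both ends, and no trajectory can move either of them. Pinning is in fact generic. For each $y$ the condition $c_\kappa(y)\neq0$ is open and dense, so $K=\partial\Sigma$ on a residual subset of $\cM$.

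At the other extreme, every null vector on $\cM_\infty$ is integrable, so the algorithm produces no conditions beyond \eqref{chain}. For a vector field $\mathsf{v}$ on $M$ tangent to the wall, put $Z_{\mathsf v}:=Z_{\mathsf{v}\circ X}$. Its unique integral curve through $z\in\cM_\infty$ is $\rho(\Phi_z,\mathrm{Fl}^{\mathsf v}_s\circ X)$, where $\mathrm{Fl}^{\mathsf v}$ is the flow of $\mathsf v$. By \eqref{transport} we have $Z_{\mathsf v}\langle P\rangle=\langle\mathsf{v}P\rangle$, and the functions $\langle P\rangle$ include coordinates on $\cP$. Hence
\begin{equation}
[Z_{\mathsf v},Z_{\mathsf w}]=Z_{[\mathsf v,\mathsf w]}\,.
\end{equation}
This extends the action of spacetime vector fields found by Isham and Kucha\v{r} \cite{IK} to all the fields tangent to the wall.

\subsection{Reduced phase space of the linear models}

For a linear model (E) gives $M_z=M$. Let $\cS$ be the Fr\'echet space of smooth solutions of $\cE\psi=0$, $\cB\psi=0$ on $M$, and let $\cS[\delta]$ be the space of $\delta$-solutions on $M$, which is an affine space over $\cS$. By \eqref{flux} the form
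\[
\Omega_\cS(\psi_1,\psi_2):=\int_\Sigma\big(\psi_1\,\dd\psi_2(n)-\psi_2\,\dd\psi_1(n)\big)\vol_\gamma
\]
on $\cS$ does not depend on the slice. It is weakly nondegenerate, because all data supported in the interior of $\Sigma$ belong to $\cM_\infty$ and a solution is determined by its data.

By section \ref{sec_orbits}, the map
\begin{equation}\label{product}
\rho:\cS[\delta]\times\Emb[\delta]\longrightarrow\cM[\delta]
\end{equation}
is a bijection that takes the sets $\{\varphi\}\times\Emb[\delta]$ to the gauge orbits. By (E), a curve in the product is smooth if and only if its image is smooth in $\cM$. In this sense \eqref{product} is a diffeomorphism. It extends to every sector the Heisenberg picture of \cite{HI,Torre}.

The tangent map of \eqref{product} sends $(\psi,V)$ to $Y_\psi+Z_V$, where $Y_\psi:=(\psi\circ X,\dd\psi(n),0)$. Since these $Z_V$ are null, \eqref{omega} gives
\begin{equation}
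\rho^*\omega=\Omega_\cS\,.
\end{equation}

For $\psi\in\cS$ and $h\in C^\infty(\partial_\Sigma M)$ we now define smooth functions on all of $\cM$ by
\begin{equation}\label{observables}
A_\psi:=\int_\Sigma\big(\psi\,\pi-q\,\dd\psi(n)\big)\vol_\gamma\,,\qquad
Q_{k,h}:=\int_{\partial\Sigma}(h\circ X_u)\,c_k\,\vol_0\,,
\end{equation}
where $\psi$ is evaluated on the slice and $\vol_0$ is a fixed volume on $\partial\Sigma$. Apply \eqref{flux} to the current $\psi\,\mathrm{grad}\,\varphi_z-\varphi_z\,\mathrm{grad}\,\psi$. It gives $Z_VA_\psi=\int_{\partial\Sigma}N^\partial\psi\,C_0^R\,\vol_\partial$, which is zero in the Dirichlet case. Comparison with \eqref{omega} shows that
\begin{equation}
\dd A_\psi=\omega(Y_\psi,\cdot)\quad\text{on all of }\cM\,.
\end{equation}
The functions $A_\psi$ are thus gauge invariant, with brackets $\omega(Y_{\psi_1},Y_{\psi_2})=\Omega_\cS(\psi_1,\psi_2)$. Their flows translate each $\cS[\delta]$ and preserve the defect.

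The functions $Q_{k,h}$ depend only on the defect, and they determine it. Indeed, the choices $h=h_0(y)$ and $h=t\,h_0(y)$ give $c_k$ and $u\,c_k$. Suppose then that two points have the same values of all the functions \eqref{observables}. They belong to one sector and correspond to some $\varphi,\varphi'\in\cS[\delta]$. Moving one of them along its orbit to the embedding of the other, we get $\Omega_\cS(\psi,\varphi-\varphi')=0$ for every $\psi\in\cS$. Hence $\varphi=\varphi'$ and the points lie on the same orbit.

Finally, we ask whether the chain can be treated as second class, as is often done in the unparametrized theory \cite{SJS}. The tangent space of $\cM_\infty$ consists of the vectors $Y_\psi+Z_V$. If $Y\in T_z\cM$ is $\omega$-orthogonal to it, testing with data supported in the interior gives $Y=Z_V$, which is tangent to $\cM_\infty$. So $\cM_\infty$ is first class in $(\cM,\omega)$.

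Moreover, $T_z\cM_\infty$ is the kernel of the map $Y\mapsto(YC_k)_{k\geq\kappa}$, which by (B) takes $T_z\cM$ onto $C^\infty(\partial\Sigma)^{\mathbb N}$. By the open mapping theorem, a closed complement of $T_z\cM_\infty$ would be isomorphic to this infinite product. That is impossible, because $T_z\cM$ admits a continuous norm and the product does not. This is the classical obstruction to a continuous linear version of Borel's lemma \cite{Mityagin}. In summary:

\begin{result}\label{res_linear}
For a linear model every sector is a product \eqref{product}, and the space of gauge orbits of the primary constraint submanifold is
\[
\cM/\mathrm{gauge}=\bigsqcup_\delta\,\cS[\delta]\,,
\]
where each $\cS[\delta]$ is an affine symplectic space over $(\cS,\Omega_\cS)$. The smooth Dirac observables \eqref{observables} separate all the orbits, so this quotient is Hausdorff. The sector $\cM_\infty$ is first class in $(\cM,\omega)$ and reduces to $\cS$. There is no continuous linear projection of $T_z\cM$ onto $T_z\cM_\infty$, and hence no Dirac bracket defined by such a projection.
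\end{result}

\subsection{Boundary observables}

We return to arbitrary potentials. It was shown in \cite{AMD}, under a variety of boundary conditions, that the Hamiltonian of a parametrized theory does not provide a non-trivial boundary observable. We can now consider all such observables of finite order at once. By a \emph{boundary observable} we mean a gauge invariant function $G$ on $\cM$ that depends smoothly on $X$ and on the boundary data up to some finite level $l$, and on nothing else. The $Q_{k,h}$ are examples.

Fix a sector and use the graph gauge. Let $b_j$ denote the functions \eqref{chain} of the \emph{other} boundary condition. By (B) they take arbitrary values on $\cM[\delta]$, and there we can write $G=G(u,b_0,\ldots,b_l)$. Result \ref{res_orbits} and \eqref{ladder} give
\begin{equation}\label{invariance}
\partial_uG\cdot\lambda+\sum_{j=0}^l\partial_{b_j}G\cdot(\lambda\,b_{j+1})=0\qquad\text{whenever }\lambda|K=0\,.
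\end{equation}
Let $\mathcal{I}\subset C^\infty(\partial\Sigma)$ be the space of functions that vanish on $K$. As $K$ is the closure of an open set, they are flat on $K$. They are therefore limits of functions that vanish near $K$ \cite[chapter I]{Malgrange}.

Suppose that $G$ is unchanged when an element of $\mathcal{I}$ is added to any $b_j$ with $j>i$, which is trivially true for $i=l$. Adding $\mu\in\mathcal{I}$ to $b_{i+1}$ in \eqref{invariance} gives $\partial_{b_i}G\cdot(\lambda\mu)=0$. If $\mu$ vanishes near $K$ we can take $\lambda=1$ on its support, so by density $\partial_{b_i}G$ vanishes on $\mathcal{I}$. By descending induction this holds for every $i$. Equation \eqref{invariance} then reduces to $\partial_uG\cdot\lambda=0$, and by \eqref{path} $G$ does not depend on $u$ within the sector. Thus $G$ depends only on the restrictions $b_j|K$.

\begin{result}\label{res_boundary}
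A boundary observable depends only on the pinned set and on the infinite jet of the formal solution at its points. In particular, every boundary observable is constant on $\cM_\infty$.
\end{result}

Conversely, this whole jet is conserved along trajectories, as follows from \eqref{transport} in the graph gauge.

\section{Comments and conclusions}\label{sec_conclusions}

Our main result is the determination of every trajectory and every gauge orbit of the parametrized scalar field in a bounded region, given in Result \ref{res_orbits}. It holds in any dimension, for arbitrary smooth potentials and without stationarity. Together with Result \ref{res_chain}, it settles the questions left open in \cite{BMV} about the constraint chain and about the regularity and integrability of the Hamiltonian vector fields. For the models considered there, Result \ref{res_linear} also provides the reduced phase space.

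The support of the first constraint, used in \cite{BMV} to label the sectors, determines the kernel of $\omega$ but not the dynamics. The motion of the slice is governed by the support of the whole chain, and the values of the constraints act as superselection labels. The pinned sectors have a simple interpretation. No smooth solution of the homogeneous boundary value problem has the given data near a point of the pinned set. A fixed foliation would have to advance through such a point, whereas the parametrized theory keeps the data smooth by holding the slice there. The position of that part of the corner then becomes observable. Evolution with an everywhere positive lapse, as required by the original action, takes place precisely in $\cM_\infty$, where all boundary observables of finite order are trivial.

The results have some limits. For nonlinear potentials solutions may blow up, and we have neither estimated the size of $M_z$ nor given a manifold structure to the space of orbits. The analysis is also tied to smooth fields. In a Sobolev completion only finitely many of the $C_k$ are defined, and the sectors would have to be studied anew.

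The conservation of the defect relied only on the system \eqref{system}. It is natural to ask whether the same mechanism governs the sectors associated with the Gauss law in parametrized gauge theories \cite{BMV2}.

\begin{appendices}
\section{Uniqueness and existence}

\subsection*{Uniqueness for an arbitrary lapse}

We prove (U) in the graph gauge and on a compact interval of $s$. Let $w=\varphi_{z_s}-\varphi_{z'_s}$ be the difference of the formal solutions. For a constant $\Lambda\geq1$ define
\[
\cJ:=(Tw)\,\mathrm{grad}\,w-\tfrac12\big(g^{-1}(\dd w,\dd w)+\Lambda w^2\big)T\,,\qquad E(s):=\int_\Sigma g(\cJ,n)\,\vol_\gamma\,.
\]
As $T$ and $n$ are timelike and future pointing,
\[
E\geq c\,\big(\|\pi-\pi'\|^2+\|\dd(q-q')\|^2+\Lambda\|q-q'\|^2\big)\,,
\]
with $L^2(\Sigma)$ norms and a constant $c>0$ independent of $\Lambda$. The divergence of $\cJ$ is $(Tw)\Box_gw$ plus a quadratic form in $(w,\dd w)$, and on the slice $\Box_gw=U'(q)-U'(q')=O(|w|)$. The bulk term in \eqref{flux} is therefore bounded in absolute value by a multiple of $E$, whatever the sign of $N$.

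The boundary integrand in \eqref{flux} is $a\lambda\,(Tw)(\nu w)$. In the Dirichlet case the hypothesis of (U) reads $\lambda\,Tw=0$, so this term vanishes. In the Robin case it reads $\lambda\,\nu w=-\lambda\Gamma w$, where
\[
\Gamma:=\int_0^1W''(q'+\vartheta w)\,\dd\vartheta\,.
\]
Since $\lambda\,Tw=\partial_s(q-q')$, the boundary integrand equals $-\tfrac12a\Gamma\,\partial_s[(q-q')^2]$. Setting $\Gamma=0$ in the Dirichlet case, we define
\[
\tilde E:=E+\tfrac12\int_{\partial\Sigma}a\Gamma\,(q-q')^2\,\vol_\partial\,.
\]
Then $|\dd\tilde E/\dd s|$ is bounded by a multiple of $E+\|q-q'\|^2_{L^2(\partial\Sigma)}$. The trace inequality $\|v\|^2_{L^2(\partial\Sigma)}\leq\epsilon\|\dd v\|^2+c_\epsilon\|v\|^2$ shows that, for large $\Lambda$, we have $\tilde E\geq E/2$ and $|\dd\tilde E/\dd s|\leq c'\tilde E$. Gronwall's inequality, applied in both directions of $s$, proves (U).

\subsection*{The linear wave equation}

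We use the following standard theorem. See \cite{Ikawa} for Euclidean domains, and \cite[section 24.1]{Hormander} and \cite{GM,CDJ} for manifolds.

\emph{Let $F\in C^\infty(M)$ vanish for $t\leq t_0$. There is a unique $v\in C^\infty(M)$ that vanishes for $t\leq t_0$, solves $\Box_gv=F$ and satisfies $v=0$ (respectively $\nu v=0$) on the wall. For fixed $t_-<t_0$ in $I$, $M^\tau:=(t_-,\tau)\times\Sigma$ and every $l\geq0$,}
\begin{equation}\label{estimate}
\|v\|^2_{H^{l+1}(M^\tau)}\leq\mathsf{c}_l\int_{t_0}^\tau\|F\|^2_{H^l(M^{\tau'})}\,\dd\tau'\,,
\end{equation}
\emph{with $\mathsf{c}_l$ uniform for $\tau\geq t_0$ in compact subsets of $I$.}

The estimate is the time integral of the usual higher order energy inequality. To obtain the latter, extend $\nu$ to a collar and choose a timelike field $T'$ that equals $T$ on the wall and commutes with $\nu$ near it. The functions $T'^jv$ satisfy the same boundary condition as $v$, so the energy identity above controls their first derivatives. As $T'$ is timelike, $\Box_g$ is an elliptic operator on the slices plus terms containing $T'$, and elliptic regularity controls the remaining derivatives. Gronwall's inequality closes the bound.

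\subsection*{Existence}

The proof of (E) is the standard reduction to data that vanish in the past. Let $z\in\cM[\delta]$ and $\sigma=t-u$. By \eqref{sector}, the function $\cB\varphi_z-f$ is flat on the corner. Extend it to a function $\varrho$ on $M$ that is flat on the slice. Near the corner this is done by taking it independent of a collar coordinate of $\Sigma$ at fixed $\sigma$, and elsewhere with a partition of unity. Let $\varsigma$ be a function that vanishes on the wall and has $\nu\varsigma=1$, and put
\[
\tilde\varphi:=\varphi_z-\varrho\quad\text{(Dirichlet)}\,,\qquad\tilde\varphi:=\varphi_z-\varsigma\varrho\quad\text{(Robin)}\,.
\]
This is again a formal solution with data $z$, and it satisfies $\cB\tilde\varphi=f$ exactly.

In the Dirichlet case we look for a solution $\varphi=\tilde\varphi+v$ with $v=0$ on the wall. In the Robin case we extend $W$ off the wall and set
\[
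\varphi=\tilde\varphi+v\exp\Big(-\varsigma\int_0^1W''(\tilde\varphi+\vartheta v)\,\dd\vartheta\Big)\,,
\]
which gives $\cB_R\varphi=f+\nu v$. On compact sets $\partial\varphi/\partial v>0$ for small $|v|$. In both cases the problem becomes
\begin{equation}\label{reduced}
\Box_gv=F_0+F_1(v,\dd v)\,,\qquad F_1(0,0)=0\,,
\end{equation}
with a homogeneous Dirichlet or Neumann condition. Here $F_1$ is a smooth function of the point, $v$ and $\dd v$. The source $F_0$ is a smooth multiple of $\cE\tilde\varphi$, so it is flat on the slice. Hence the function $F_0^+$, equal to $F_0$ for $\sigma\geq0$ and to zero for $\sigma<0$, is smooth.

A thin slab around the slice satisfies the hypotheses of section \ref{sec_model} with $\sigma$ in place of $t$. On it we define $v_0=0$ and solve
\[
\Box_gv_{j+1}=F_0^++F_1(v_j,\dd v_j)\,,\qquad v_{j+1}=0\ \text{ for }\sigma\leq0\,.
\]
Fix $l>(d+1)/2$. By the Sobolev and Moser inequalities \cite[chapter 13]{Taylor}, $F_1$ is Lipschitz from a small ball of $H^{l+1}(M^\tau)$ to $H^l(M^\tau)$, uniformly for small $\tau\geq0$. Since \eqref{estimate} gains a factor $\tau$, for some $\tau_0>0$ the iterates stay in that ball and converge. In particular they are bounded in $C^1(M^{\tau_0})$.

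For any $l'$, Moser's inequality and \eqref{estimate} then show that the quantities $e_j(\tau):=1+\|v_j\|^2_{H^{l'+1}(M^\tau)}$ satisfy
\[
e_{j+1}(\tau)\leq1+\mathsf{c}\int_0^\tau e_j(\tau')\,\dd\tau'\,,\qquad\tau\leq\tau_0\,,
\]
with $\mathsf{c}$ independent of $j$. By induction $e_j(\tau)\leq\exp(\mathsf{c}\tau)$, so the limit $v^+$ is smooth on $M^{\tau_0}$. It vanishes for $\sigma\leq0$ and solves \eqref{reduced} for $\sigma\geq0$. Reversing time gives $v^-$. The sum $v^++v^-$ solves \eqref{reduced} on a slab and is flat on the slice, so the corresponding $\varphi$ is a $\delta$-solution with data $z$.

For a linear model the substitution is valid for all $v$, and $F_1$ is linear and independent of $z$. We then use the foliation by $t$, with $t_0$ below the slice. By \eqref{estimate} the iteration is a Volterra series. It converges in every $H^l$ on every compact time interval, and $v^+$ depends linearly and continuously on $F_0^+$. The same holds for $v^-$. Given a smooth curve $z_s$ in $\cM[\delta]$, Borel's lemma with $s$ as an additional variable makes $\tilde\varphi$, and hence $F_0^\pm$, jointly smooth in $s$ and the point, locally in $s$. The solutions therefore form a smooth curve. This completes the proof of (E).
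\end{appendices}

\end{document}
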